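\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{defin}{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title{AUTOMORPHISM GROUPS OF AFFINE CONNECTIONS\\
AND BOREL DENSITY WITHOUT INVARIANT MEASURE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which groups occur as the full automorphism group of a rigid geometric
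structure of algebraic type on a compact manifold. No invariant volume is assumed.
We prove the following.

1) For every finite $k$, every closed linear group is the full automorphism group of a
torsion-free $C^k$ affine connection on a closed manifold.

2) The group of components of the automorphism group of a $C^k$ connection can be
infinitely generated, already in dimension three. Thus finite generation and
arithmeticity both fail in every finite differentiability class.

3) Let a semisimple Lie group $G$ with finite center and no compact factors act
smoothly on a compact manifold. Then every $C^\infty$ structure of algebraic type which is
preserved by a Zariski dense subgroup is preserved by $G$. For smooth structures, this
removes both the lattice and the invariant volume from Iozzi's non-linear Borel density
theorem.

Finite generation for arbitrary $C^\infty$ rigid structures is not decided here.
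\end{abstract}

\section{Introduction and statement of results}

The automorphism group of an affine connection, and more generally of a rigid geometric
structure, is a Lie group. A guiding expectation of Gromov \cite{Gr} and
D'Ambra--Gromov \cite{DG} is that compact manifolds on which this group is non-compact
are special enough to be classified. A first test is provided by the group of components
$\pi_0\Aut(M)$. In the standard examples, such as tori, nilmanifolds and homogeneous
spaces, it is essentially an arithmetic group, and in particular it is finitely generated.
Gromov proved that it is finite for an analytic rigid structure of algebraic type on a
compact simply connected manifold \cite{Gr}. For Lorentz metrics, strong restrictions on the
discrete part of the isometry group were obtained by Piccione and Zeghib \cite{PZ} and by
Frances \cite{F2}\cite{F3}. One is thus led to ask whether $\pi_0\Aut(M)$ is always finitely
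generated, and which groups can occur.

We answer the first question for structures of finite differentiability, and show that
in this category no linear group is excluded. Our first main result is:

\begin{theorem}\label{real}{\bf Realization of closed linear groups.}
Let $\Gamma$ be a closed subgroup of $\GL_n(\R)$, and put $m=(n+2)^2+2$. For every
integer $k\ge2$ there is a torsion-free affine connection $\nabla$ of class $C^k$ on
$M=S^1\times S^m$, smooth on an open dense set, such that $\Aut(M,\nabla)$ is isomorphic
to $\Gamma$ as a Lie group.
\end{theorem}

In particular $\Gamma$ may be any discrete linear group, finitely generated or not. For
compact groups, realization as a full isometry group is a theorem of Bedford and Dadok
\cite{BD} and of Saerens and Zame \cite{SZ}. The issue in Theorem \ref{real} is to keep the
manifold compact when the group is not.

The phenomenon is present in low dimension as well.

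\begin{theorem}\label{three}{\bf Examples in dimension three.}
Let $\Gamma$ be any subgroup of a Schottky subgroup of $\SL_2(\R)$, for example a free group
of infinite rank. For every integer $k\ge2$ there is a torsion-free $C^k$ connection on
$S^1\times S^2$ whose automorphism group is $S^1\times\Gamma$.
\end{theorem}

In both constructions a simple Lie group $G\supset\Gamma$ acts analytically on the manifold,
and the connection singles out $\Gamma$ inside $G$. The action of $G$ depends on $k$. Our
second main result shows that this cannot be done in class $C^\infty$, for any action of $G$
and any kind of algebraic structure, as soon as $\Gamma$ is Zariski dense. We use the
following terminology.

\begin{defin}{\bf Structures of algebraic type.}
Let a Lie group $G$ act smoothly on a manifold $M$. A structure of algebraic type on $M$ is a
section $\omega$ of $\PP(\cE)$, where $\cE\to M$ is a smooth $G$-equivariant real vector
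bundle of finite rank.
\end{defin}

A section $T$ of an equivariant vector bundle $\cE$ is such a structure, via the line spanned
by $(1,T)$ in $\R\oplus\cE$. So is an $H$-structure of any order with $H$ real algebraic, by
Chevalley's theorem. This covers connections, conformal and projective structures,
distributions and foliations. Rigidity is not required.

\begin{theorem}\label{borel}{\bf Borel density for smooth structures.}
Let $G$ be a connected semisimple Lie group with finite center and no compact factors, acting
smoothly on a closed manifold $M$. Let $\Gamma\subset G$ be a subgroup such that
$\Ad(\Gamma)$ is Zariski dense in $\Ad(G)$. Then every $\Gamma$-invariant $C^\infty$ structure
of algebraic type on $M$ is $G$-invariant.
\end{theorem}

The closest earlier result is due to Iozzi \cite{Io}, who obtained this conclusion by
ergodic-theoretic methods for lattices, when the action preserves a finite volume. In Theorem
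\ref{borel} the group $\Gamma$ may have infinite covolume, and there may be no invariant
measure at all. By the proof of Theorem \ref{three}, the hypothesis $C^\infty$ cannot be
replaced by $C^k$ for any finite $k$, even for connections on three-manifolds.

We stress what is not proved. Theorem \ref{borel} concerns groups contained in a semisimple
group which already acts on $M$. It does not show that $\pi_0\Aut(M)$ is finitely generated
for every $C^\infty$ or analytic rigid structure, and we do not settle that question.

Let us indicate the methods. For Theorem \ref{borel} we first prove a statement along the
unipotent radical of a minimal parabolic subgroup: on its orbits the structure is a rational
function of bounded degree. This is a higher order form of the Mautner phenomenon, and the
estimate is of the kind which produces polynomial normal forms for contractions \cite{GK}.
Rationality is an algebraic condition on the unipotent direction, so Zariski density spreads
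it to all of $G$, where an algebraic argument concludes. For Theorems \ref{real} and
\ref{three} we divide a vector space, minus the origin, by a linear expansion with unequal
rates. This device is taken from Frances' counterexample to the pseudo-Riemannian
Lichnerowicz conjecture \cite{F1}. We add to the flat connection a non-algebraic
$\Gamma$-invariant term, which is $k$ times differentiable once one rate is large enough.

\section{Invariant structures along unipotent orbits}

\subsection{Two lemmas on rational maps}

Let $V$ be a finite-dimensional real vector space. A \emph{polynomial lift} of a map
$c:\R^m\to\PP(V)$ is a non-zero polynomial map $u:\R^m\to V$ with $u(t)\in c(t)$ for all $t$.
If $m=1$ and $c$ is continuous, then after dividing by a common factor of its coordinates we
may take $u$ to be nowhere zero.

Let $c:\R\to\PP(V)$ be smooth, and let $e$ be a smooth nowhere zero lift. We call $c$
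\emph{$d$-rational at $s$} if there is a non-zero $V$-valued polynomial $u$ of degree at most
$d$ such that $u\wedge e$ vanishes to infinite order at $s$. This does not depend on the
choice of $e$. It says that the linear system
\begin{equation}\label{system}
E_j(s)u:=\frac{d^j}{dt^j}\Big|_{t=s}\bigl(u(t)\wedge e(t)\bigr)=0,\qquad j\ge0,
\end{equation}
in the finitely many coefficients of $u$ has a non-zero solution.

\begin{lemma}\label{formal}{\bf Formal rationality.}
If $c$ is $d$-rational at every point, then it has a polynomial lift of degree at most $d$.
\end{lemma}

\begin{proof}
We may take $d$ minimal. Let $O$ be the set of points at which $c$ is not $(d-1)$-rational,
with $O=\R$ if $d=0$. It is non-empty by minimality, and open because solvability of
(\ref{system}) is the vanishing of a family of minors.

For $s\in O$ the solutions of degree at most $d$ form a line. Indeed, every solution
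satisfies $u(s)\in c(s)$. Given two independent solutions, a non-trivial combination
vanishes at $s$, and dividing it by $t-s$ gives a solution of degree at most $d-1$.
Hence a finite subsystem of (\ref{system}) has corank one at $s$. It has corank exactly one at
nearby points also, so locally the line is spanned by a polynomial $u_s$ depending smoothly on
$s$. Differentiating $E_j(s)u_s=0$ gives
$$E_j(s)\,\partial_su_s=-E_{j+1}(s)u_s=0 .$$
Thus $\partial_su_s\in\R u_s$, and on a component $J$ of $O$ the line is spanned by a fixed
polynomial $u$. In particular $u\wedge e=0$ on $J$.

Suppose that $J$ has a finite endpoint $s_0$. Then $s_0\notin O$, so there is $u'\ne0$ of
degree at most $d-1$ with $u'\wedge e$ flat at $s_0$. Since $u\wedge e$ is also flat at $s_0$
and $e(s_0)\neq0$, the polynomial $u\wedge u'$ is flat at $s_0$, hence zero. It follows that
$u'\wedge e=0$ on $J$, contrary to $J\subset O$. So $J=\R$.
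\end{proof}

The next lemma is a version of the classical fact that separately rational functions are
rational (see \cite{Pa}). We include the short proof of the form we need.

\begin{lemma}\label{separate}{\bf Separate rationality.}
Let $c:\R^m\to\PP(V)$ be continuous. Assume that its restriction to every line parallel to a
coordinate axis has a polynomial lift of degree at most $d$. Then $c$ has a polynomial lift.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Write $t=(t',t_m)$, and fix distinct
real numbers $a_0,\dots,a_{2d}$. Let $U_i(t')$ be a polynomial lift of $c(t',a_i)$. Consider
the linear system
$$u(a_i)\wedge U_i(t')=0,\qquad 0\le i\le 2d,$$
for a $V$-valued polynomial $u(t_m)$ of degree at most $d$. By hypothesis it has a non-zero
solution for each $t'$. Hence it has a non-zero solution over the field $\R(t')$. Clearing
denominators, we obtain a non-zero polynomial solution $U(t',t_m)$.

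Fix $t'$ with all $U_i(t')\ne0$, and let $u$ be a nowhere zero polynomial lift of
$c(t',\cdot)$ of degree at most $d$. Then $U(t',\cdot)\wedge u$ has degree at most $2d$ and
vanishes at $2d+1$ points, so it is zero. Thus $U(t)\in c(t)$ on a dense set, and by
continuity everywhere.
\end{proof}

\subsection{Contracted directions}

In the rest of this section $G$, $M$ and $\Gamma$ are as in Theorem \ref{borel}, and $\omega$
is a $\Gamma$-invariant smooth section of $\PP(\cE)$. For $x\in M$ and $X\in\g$ put
$$c_{x,X}(t)=\exp(-tX)\cdot\omega\bigl(\exp(tX)x\bigr)\in\PP(\cE_x).$$
By a theorem of Benoist and Labourie \cite{BL} (see also Prasad \cite{Pr}), a Zariski dense
subgroup of $G$ contains an $\R$-regular element $\gamma$. For such an element,
$$\mathfrak n=\{X\in\g:\ \Ad(\gamma^n)X\to0\text{ as }n\to+\infty\}$$
is the nilradical of a minimal parabolic subalgebra. We fix $\gamma\in\Gamma$ of this kind.

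\begin{prop}\label{contract}{\bf Rationality along contracted orbits.}
There is an integer $d$ such that $c_{x,X}$ has a polynomial lift of degree at most $d$, for
all $x\in M$ and $X\in\mathfrak n$.
\end{prop}

\begin{proof}
Fix a norm on $\g$ and a smooth Euclidean metric on $\cE$. Choose $a,b>0$ such that
$|\Ad(\gamma^n)X|\le Ce^{-an}|X|$ for $X\in\mathfrak n$ and $n\ge0$, and such that
$\gamma^{\pm1}$ have norm at most $e^b$ on every fiber of $\cE$. Choose $d$ with $(d+1)a>2b$.

For $y\in M$ and a unit vector $Y\in\g$, let $e_{y,Y}$ be a smooth lift of $c_{y,Y}$ of norm
one. It is unique up to sign. By compactness its derivative of order $d+1$ is bounded on
$[-1,1]$, uniformly in $y$ and $Y$.

Let $0\ne X\in\mathfrak n$, and write $\Ad(\gamma^n)X=\varepsilon_nY_n$ with $|Y_n|=1$ and
$0<\varepsilon_n=O(e^{-an})$. Since $\omega$ is $\gamma$-invariant,
$$u_n(t)=\gamma^{-n}\,e_{\gamma^nx,Y_n}(\varepsilon_nt)$$
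is a lift of $c_{x,X}$. We have $|u_n(0)|\ge e^{-bn}$, while on every compact interval
$$|u_n^{(d+1)}|=O\bigl(e^{(b-(d+1)a)n}\bigr)=o(e^{-bn}).$$
Let $p_n$ be the Taylor polynomial of $u_n$ of degree $d$ at $0$, and let $\|p_n\|\ge e^{-bn}$
be the largest norm of its coefficients. By Taylor's formula $(u_n-p_n)/\|p_n\|\to0$ locally
uniformly. A limit point of $p_n/\|p_n\|$ is therefore a polynomial lift of $c_{x,X}$.
\end{proof}

\subsection{All unipotent directions}

\begin{prop}\label{nilp}{\bf Rationality along unipotent orbits.}
For every $x\in M$ and every nilpotent $X\in\g$, the curve $c_{x,X}$ has a polynomial lift of
degree at most $d$.
\end{prop}

\begin{proof}
Fix $x$, and let $Z_x$ be the set of $X\in\g$ such that $c_{x,X}$ is $d$-rational at $0$. If
$\sigma$ is a nowhere zero local section of the line bundle $\omega$ near $x$, then
$\exp(-tX)\sigma(\exp(tX)x)$ is a lift of $c_{x,X}$ near $0$. Its Taylor coefficients are
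polynomials in $X$. The minors of (\ref{system}) at $s=0$ are thus polynomials in $X$, and
$Z_x$ is Zariski closed.

For $\beta\in\Gamma$ we have $c_{x,\Ad(\beta)X}=\beta\cdot c_{\beta^{-1}x,X}$. By Proposition
\ref{contract}, $Z_x$ therefore contains $\Ad(\Gamma)\mathfrak n$. By Zariski density it
contains $\Ad(G)\mathfrak n$, which is the set of all nilpotent elements. Finally,
$$c_{x,X}(s+t)=\exp(-sX)\cdot c_{\exp(sX)x,X}(t).$$
So for nilpotent $X$ the curve $c_{x,X}$ is $d$-rational at every $s$, and Lemma \ref{formal}
applies.
\end{proof}

We will also use the following standard fact.

\begin{lemma}\label{onto}
There are nilpotent elements $X_1,\dots,X_m\in\g$ such that the map $\Pi:\R^m\to G$,
$\Pi(t)=\exp(t_1X_1)\cdots\exp(t_mX_m)$, is onto.
\end{lemma}

\begin{proof}
Call a subset of $G$ reachable if it lies in the image of some map of this form. Products and
finite unions of reachable sets are reachable. As $G$ has no compact factors, $\g$ has a
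basis of nilpotent elements. So a neighborhood of the identity is reachable, and hence so is
every compact set.

Let $G=KAN$ be an Iwasawa decomposition. The group $K$ is compact, and $N$ is reachable by
means of a Malcev basis. The group $A$ is a product of one-parameter groups
$\exp(\R H_\alpha)$, where $H_\alpha$ is the semisimple element of an $\mathfrak{sl}_2$-triple
attached to a simple restricted root. In $\SL_2(\R)$ every diagonal matrix is a product of
four alternately upper and lower unipotent matrices. The subgroup of $G$ generated by the
triple has finite center, so $\exp(\R H_\alpha)$ is reachable.
\end{proof}

\section{Connections on Hopf manifolds}

\subsection{The automorphism group}

Let $E$ be a real vector space of dimension at least two, and let $\delta_0\in\GL(E)$ be
diagonalizable with real eigenvalues greater than one. Let $B_1,\dots,B_r$, $r\ge1$, be
symmetric covariant $2$-tensor fields on $E$ of class $C^k$, $k\ge2$, with
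$$\delta_0^*B_a=\mu_aB_a .$$
We assume that the $\mu_a$ are pairwise distinct, and greater than all the eigenvalues of
$\delta_0$. Let $D$ denote the flat connection, put
$$R_a(X,Y,Z)=(D_XB_a)(Y,Z)-(D_YB_a)(X,Z),$$
and assume that no $R_a$ is identically zero.

On $W=E\oplus\R^r$, with coordinates $(v,t_1,\dots,t_r)$, consider the torsion-free connection
$$\nabla=D+\sum_aB_a\otimes\partial_{t_a}.$$
The $B_a$ do not involve the variables $t$, so the curvature of $\nabla$ is
$\sum_aR_a\otimes\partial_{t_a}$. A linear map $(A,\diag(c_a))$ preserves $\nabla$ if and only
if $A^*B_a=c_aB_a$ for all $a$. In particular $\delta=(\delta_0,\diag(\mu_a))$ does, and
$\nabla$ descends to
$$M=(W\setminus\{0\})/\langle\delta\rangle\cong S^1\times S^{\dim W-1}.$$

\begin{prop}\label{aut}{\bf Automorphisms are linear.}
Let $\cA$ be the group of all $A\in\GL(E)$ which commute with $\delta_0$ and multiply each
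$R_a$ by a constant. Assume that every $A\in\cA$ also multiplies each $B_a$ by a constant. Then
$\Aut(M,\nabla)\cong\cA/\langle\delta_0\rangle$.
\end{prop}

\begin{proof}
For $A\in\cA$ write $A^*B_a=c_aB_a$. The linear map $(A,\diag(c_a))$ preserves $\nabla$ and
commutes with $\delta$. This embeds $\cA/\langle\delta_0\rangle$ in $\Aut(M,\nabla)$, and we
must show that the embedding is onto.

The geodesic equations on $W$ are $\ddot v=0$ and $\ddot t_a=-B_a(\dot v,\dot v)$. Writing
$B=(B_1,\dots,B_r)$, we get
$$\exp_{(v,t)}(\xi,\tau)=\Bigl(v+\xi,\ t+\tau-\int_0^1(1-s)B_{v+s\xi}(\xi,\xi)\,ds\Bigr).$$
Thus every exponential map is a $C^k$ diffeomorphism onto $W$.

An automorphism of $M$ lifts to an automorphism $\Phi$ of the universal cover
$W\setminus\{0\}$, with $\Phi\delta\Phi^{-1}=\delta^{\pm1}$. Fix $p\neq0$. The diffeomorphism
$\exp_{\Phi(p)}\circ\, d_p\Phi\circ\exp_p^{-1}$ of $W$ agrees with $\Phi$ off the geodesic
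through $p$ and $0$, and hence on all of $W\setminus\{0\}$. So $\Phi$ extends to a
diffeomorphism of $W$, which necessarily fixes $0$ and, by continuity, preserves $\nabla$.
Therefore
$$\Phi=\exp_0\circ L\circ\exp_0^{-1},\qquad L=d_0\Phi .$$
We have $L\delta L^{-1}=\delta^{\pm1}$, and comparing eigenvalues shows that $L$ commutes with
$\delta$. By the assumption on the $\mu_a$, it follows that $L=(A,\diag(c_a))$ with $A$
commuting with $\delta_0$. By the formula for $\exp_0$,
$$\Phi(v,t)=\bigl(Av,\ \diag(c_a)\,t+H(v)\bigr)$$
for some map $H$. Invariance of the curvature now reads $A^*R_a=c_aR_a$. Hence $A\in\cA$, and
$A^*B_a=c_aB_a$ with the same constants, because $R_a\ne0$. So $L$ preserves $\nabla$. It has
the same $1$-jet at $0$ as $\Phi$, and therefore $\Phi=L$.
\end{proof}

\subsection{Invariant functions of finite smoothness}\label{functions}

Let $N\ge2$, and let $\Gamma\subset\SL_N(\R)$ be a closed subgroup. The group $\SL_N(\R)$ acts
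diagonally on $E_0=(\R^N)^{N+1}$, preserving the minors
$$\Delta_i(v_0,\dots,v_N)=(-1)^i\det(v_0,\dots,\widehat{v_i},\dots,v_N),\qquad0\le i\le N.$$
These satisfy $\sum_i\Delta_iv_i=0$. Let $\delta_0$ multiply $v_i$ by $2^{i+1}$. We say that a
function $F$ has weight $w$ if $F\circ\delta_0=2^wF$. Then $\Delta_i$ has weight $\sigma-i$,
where $\sigma=2+3+\dots+(N+1)$.

\begin{prop}\label{function}{\bf Functions with prescribed symmetry.}
Given $k$, for every sufficiently large $j$ there is a non-zero $\Gamma$-invariant $C^k$
function $f$ on $E_0$ of weight $j$, smooth where all the minors are non-zero, with the
following property. If $A\in\GL_N(\R)^{N+1}$ multiplies each of $\Delta_0,\dots,\Delta_N,f$ by
a constant, then $A\in\langle\delta_0\rangle\Gamma$.
\end{prop}

\begin{proof}
The proof has three parts.
\begin{enumerate}
\item \emph{Construction.} Let $\Omega$ be the set where all $\Delta_i>0$, and put
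$\Delta=\Delta_0\cdots\Delta_N$. The matrix $u$ with columns $\Delta_1v_1,\dots,\Delta_Nv_N$ has
determinant $\Delta$. On $\Omega$ define
$$g=\Delta^{-1/N}u\in\SL_N(\R),\qquad y=(\log_2\Delta_i)_i\in\R^{N+1}.$$
By the relation $\sum_i\Delta_iv_i=0$, the map $(g,y)$ is a diffeomorphism of $\Omega$ onto
$\SL_N(\R)\times\R^{N+1}$. In these coordinates $\SL_N(\R)$ acts by left translation on $g$,
while $\delta_0$ fixes $g$ and translates $y$ by $w=(\sigma-i)_i$.

Choose a smooth compactly supported function $\varphi:\Gamma\backslash\SL_N(\R)\to[0,1]$ which
takes the value $1$ exactly at the identity coset. Choose a smooth function $\psi$ on
$\R^{N+1}$ whose support is the closed ball of radius $1/2$ about $0$. Put
$$f=\varphi(g)\sum_{l\in\Z}2^{jl}\psi(y-lw)\quad\text{on }\Omega,\qquad
f=0\quad\text{elsewhere}.$$
The terms have disjoint supports, and $f$ is $\Gamma$-invariant of weight $j$.

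\item \emph{Regularity.} On the support of the $l$-th term, $2^l$ is comparable to
$\Delta^{1/\rho}$, where $\rho=\sum_i(\sigma-i)$. Left-invariant vector fields descend to
$\Gamma\backslash\SL_N(\R)$, so all left-invariant derivatives of $\varphi$ are bounded. Hence
every iterated derivative of $f$ along left-invariant fields and the fields $\partial_{y_i}$ is
$O(\Delta^{j/\rho})$. The dual coframe consists of the forms
$$g^{-1}dg=u^{-1}du-\frac{d\Delta}{N\Delta}I,\qquad dy_i=\frac{d\Delta_i}{\Delta_i\log2},$$
whose coefficients are polynomials in $v$ and $\Delta^{-1}$. Consequently there is
$q=q(N,k)$, independent of $j$, such that all ordinary partial derivatives of $f$ of order at
most $k$ are $O(\Delta^{j/\rho-q})$ on bounded subsets of $\Omega$. If $j\ge\rho(q+2)$ they are
$O(\Delta^2)$. Since the polynomial $\Delta$ vanishes on $\partial\Omega$, the function $f$ is
then $C^k$ on $E_0$.

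\item \emph{Symmetries.} Let $A=(A_0,\dots,A_N)$ be as in the statement, and write
$\Delta_i\circ A=\kappa_i\Delta_i$. Given $i\ne i'$, choose a third index $i''$. The function
$\Delta_{i''}\circ A$ vanishes whenever $v_i=v_{i'}$, whatever the other vectors are. So
$A_iv\wedge A_{i'}v=0$ for all $v$. Thus $A_i=c_iP$ for a single matrix $P$ and scalars $c_i$.

Now $\kappa_ic_i=c_0\cdots c_N\det P$ does not depend on $i$, so $A$ multiplies $u$ on the left
by a scalar multiple of $P$. Since $A$ preserves the non-empty set $\{f\ne0\}\subset\Omega$,
all $\kappa_i$ are positive. Hence $A$ acts on $\Omega$ by $(g,y)\mapsto(P'g,y+y_0)$, with
$P'\in\SL_N(\R)$. Translation by $y_0$ preserves the union of the disjoint balls centered on
$\Z w$, so $y_0\in\Z w$. Composing with a power of $\delta_0$, we may assume that $y_0=0$.
Then $\varphi(P'g)=c\,\varphi(g)$ for all $g$. Comparing maxima gives $c=1$, and taking $g=I$
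gives $P'\in\Gamma$. The linear maps $A$ and $P'$ agree on $\Omega$, so they are equal.
\qedhere
\end{enumerate}
\end{proof}

\section{Proofs of Theorem \ref{real}, Theorem \ref{three} and Theorem \ref{borel}}

\noindent{\bf Proof of Theorem \ref{real}.}

Put $N=n+1$, and embed $\Gamma$ as a closed subgroup of $\SL_N(\R)$ by
$\gamma\mapsto\diag(\gamma,\det\gamma^{-1})$. In the notation of \S\ref{functions}, let
$E=E_0\oplus\R$, with last coordinate $s$. Let $\Gamma$ act trivially on $s$, and let
$\delta_0$ multiply $s$ by $2^\sigma$. Take $f$ from Proposition \ref{function}, with
$j>2\sigma$. We use the $N+3$ tensors $B=F\,ds^2$, where $F$ runs through
$$\Delta_0,\ \dots,\ \Delta_N,\qquad\Delta_0(s+\Delta_0),\qquad f .$$
These functions have the distinct positive weights $\sigma,\dots,\sigma-N,\,2\sigma,\,j$. A
function of weight $w$ gives $\mu=2^{2\sigma+w}$, and $R=(dF\wedge ds)\otimes ds\neq0$. So the
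assumptions made before Proposition \ref{aut} hold.

Since $\sigma>N+1$, a linear map commuting with $\delta_0$ has the form
$A=(A_0,\dots,A_N,\lambda)$. If $A^*R=cR$, then $\lambda^2F\circ A-cF$ is a function of $s$
alone. Each $F$ vanishes where $v_0=\dots=v_N=0$, so this function is zero. Thus every
$A\in\cA$ multiplies each $F$, and each $B$, by a constant, and Proposition \ref{aut} applies.

Let $A\in\cA$. By Proposition \ref{function}, after multiplying by an element of
$\langle\delta_0\rangle\Gamma$ we may assume that $A$ is the identity on $E_0$. As it
multiplies $\Delta_0(s+\Delta_0)$ by a constant, $\lambda=1$. Hence
$\cA=\langle\delta_0\rangle\times\Gamma$, and $\Aut(M,\nabla)\cong\Gamma$. The connection is
smooth where $\Delta\ne0$, and
$$\dim M=N(N+1)+1+(N+3)=(n+2)^2+3 .$$
This proves the theorem. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{three}.}

The ambient Schottky group has a non-empty domain of discontinuity in $\PP(\R^2)$. Choose in
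it a closed arc whose translates are pairwise disjoint. After conjugation we may assume that
it is the image of the closure of the quadrant $Q=\{x>0,\ y>0\}$. The most contracted
directions of the elements of $\Gamma$ accumulate only on the limit set, so there is $c>0$ with
\begin{equation}\label{expand}
|\gamma v|\ge c\,\|\gamma\|\,|v|\qquad(\gamma\in\Gamma,\ v\in Q).
\end{equation}
Let $j=2k+3$, and put
$$f_0=(xy)^{j/2}\exp(-\tau^4-\tau)\ \text{ on }Q,\quad\text{where }\tau=\log(x/y),$$
and $f_0=0$ elsewhere. This function is positively homogeneous of degree $j$, and smooth away
from the origin. By (\ref{expand}) and the equality $\|\gamma^{-1}\|=\|\gamma\|$, for $i\le k$
we have
$$\bigl|D^i(f_0\circ\gamma^{-1})(v)\bigr|\le C\,\|\gamma\|^{i}
\bigl(|v|/\|\gamma\|\bigr)^{j-i}\le C\,\|\gamma\|^{-3}|v|^{j-i}.$$
A discrete subgroup of $\SL_2(\R)$ has $O(T^2)$ elements of norm at most $T$. Hence
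$f=\sum_{\gamma\in\Gamma}f_0\circ\gamma^{-1}$ is a $\Gamma$-invariant $C^k$ function on $\R^2$.

We claim that the group of $A\in\GL_2(\R)$ which multiply $f$ by a constant is
$\R_{>0}\times\Gamma$. Such an $A$ permutes the components $\gamma Q$ of $\{f\ne0\}$, so modulo
$\Gamma$ it preserves $Q$. It then multiplies $xy$ by a constant and sends $\tau$ to
$\pm\tau+\tau_0$. This substitution changes $\tau^4+\tau$ by a constant only if it is the
identity. So $A$ is a positive scalar, and the claim follows.

Now take $E=\R^2$, $\delta_0=2I$, $r=1$ and $B=f\theta^2$, where $\theta=x\,dy-y\,dx$. Then
$\mu=2^{j+4}$. We have $D\theta=dx\wedge dy$, and $df\wedge\theta=jf\,dx\wedge dy$ by Euler's
identity. It follows that
$$R=(j+3)\,f\,(dx\wedge dy)\otimes\theta .$$
Every $A\in\GL_2(\R)$ multiplies both $\theta$ and $dx\wedge dy$ by $\det A$. So
$\cA=\R_{>0}\times\Gamma$, and its elements multiply $B$ by constants. By Proposition
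\ref{aut}, $\Aut(M,\nabla)\cong(\R_{>0}/2^{\Z})\times\Gamma$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{borel}.}

Fix $x\in M$, and let
$$G'=\{g\in G:\ g^{-1}\omega(gx)=\omega(x)\}.$$
This is a closed set containing $\Gamma$, and we must show that $G'=G$. Let $\Pi$ be as in
Lemma \ref{onto}, and define
$$c:\R^m\to\PP(\cE_x),\qquad c(t)=\Pi(t)^{-1}\omega\bigl(\Pi(t)x\bigr).$$
If all the variables except $t_i$ are fixed, then $\Pi(t)=g_1\exp(t_iX_i)g_2=\exp(t_iY)g$,
where $g=g_1g_2$ and $Y=\Ad(g_1)X_i$ is nilpotent. On this line
$c(t)=g^{-1}\cdot c_{gx,Y}(t_i)$. By Proposition \ref{nilp} and Lemma \ref{separate}, $c$ has a
polynomial lift $U$.

The graph of the continuous map $c$ is the closure of its part over $\{U\ne0\}$, so it is
semialgebraic. Hence
$$S=\{t:\ c(t)=\omega(x)\}=\Pi^{-1}(G')$$
is semialgebraic. The map $\Ad\circ\,\Pi$ is polynomial and $\Pi$ is onto, so
$\Ad(G')=\Ad(\Pi(S))$ is semialgebraic by the Tarski--Seidenberg theorem. It contains
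$\Ad(\Gamma)$, and a semialgebraic set has the same dimension as its Zariski closure. Therefore
$\Ad(G')$ has non-empty interior in $\Ad(G)$. Since $G'$ is closed and the center of $G$ is
finite, $G'$ has non-empty interior, and then so does $S$.

Thus the polynomial $U$ takes its values in the line $\omega(x)$ on a non-empty open set, and
hence everywhere. So $c=\omega(x)$ on the dense set $\{U\ne0\}$, and by continuity on all of
$\R^m$. This says that $G'=G$. \qed

\medskip
We close with two consequences. The first shows that Gromov's finiteness theorem for simply
connected manifolds has no $C^k$ counterpart, even if ``finite'' is weakened to ``finitely
generated''.

\begin{cor}{\bf Rigid structures on the two-sphere.}
Let $\Gamma$ and $k$ be as in Theorem \ref{three}. There is a $C^k$ tensor field on $S^2$ whose
stabilizer in the group of projective transformations is $\Gamma\ltimes\R^2$.
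\end{cor}

\begin{proof}
View $S^2$ as the space of rays in $\R^2\oplus\R$, with coordinates $(v,t)$. Let $f$ and $j$ be
as in the proof of Theorem \ref{three}. The tensor $f(v)\,\partial_t^{\otimes j}$ is invariant
under positive homotheties, so it projects to $S^2$. On the open set where it is non-zero, the
projection is tangent to the meridians through the two poles $v=0$. A projective
transformation preserving it therefore preserves the $t$-axis, and has the form
$(v,t)\mapsto(Av,\mu t+\ell(v))$ with $\ell$ linear. Such a map preserves the tensor if and only
if $f\circ A=\mu^jf$. Thus $A\in\R_{>0}\times\Gamma$, the number $\mu$ is determined by $A$
because $j$ is odd, and $\ell$ is arbitrary. It remains to divide by the positive homotheties.
\end{proof}

\begin{cor}{\bf Actions are determined by a Zariski dense subgroup.}
Let $G$ and $\Gamma$ be as in Theorem \ref{borel}. Two smooth actions of $G$ on a closed
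manifold which agree on $\Gamma$ are equal. In particular, for a smooth action of $G$, a
$C^\infty$ diffeomorphism which commutes with $\Gamma$ commutes with $G$.
\end{cor}

\begin{proof}
Let $\alpha$ and $\alpha'$ be the corresponding homomorphisms from $\g$ to the Lie algebra of
vector fields. Then $\alpha'$ is a section of $\g^*\otimes TM$ which is $\Gamma$-invariant for
the first action. By Theorem \ref{borel} it is $G$-invariant, so
$[\alpha X,\alpha'Y]=\alpha'[X,Y]$. Exchanging the two actions gives
$[\alpha'Y,\alpha X]=\alpha[Y,X]$. Hence $\alpha=\alpha'$ on $[\g,\g]=\g$. For the last
statement, compare the action with its conjugate by the diffeomorphism.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The two halves of the paper rest on the same comparison of rates. In Proposition
\ref{contract} rationality appears once the number of available derivatives exceeds $2b/a$. In
the examples, the weight $j$ makes $b$ as large as we wish, while $a$ stays fixed.
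\item By Theorem \ref{borel}, if $\Gamma$ is Zariski dense in $G$ and preserves a $C^\infty$ rigid
structure of algebraic type on a closed $G$-manifold, then it acts through the identity
component of the automorphism group. A $C^\infty$ example with infinitely generated group of
components, if one exists, therefore requires a different construction.
\end{enumerate}
\end{remark}

\end{document}
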